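\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\oP}{\overline P}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \# #1: #2.}}

\title[Quasi-periodic Alternating Flows]{Quasi-periodic Alternating Flows and Their Applications to Optimal Mixing and Enhanced Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

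\begin{document}
\begin{abstract}
We consider passive scalars with diffusivity $\kappa$ on the torus $\T^d$, $d\ge2$. The smooth flows known to mix all data exponentially fast are samples of random processes, while the known time-periodic examples are at best Lipschitz. We construct a smooth alternating shear flow, quasi-periodic in time with two frequencies and independent of $\kappa$, that mixes every $H^1$ datum exponentially fast, uniformly in $\kappa$. Its dissipation time has the optimal order $|\log\kappa|$, uniformly in the starting time.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}{\small\tableofcontents}

\section{Introduction}

This paper concerns the advection-diffusion equation on $\T^d=(\R/2\pi\Z)^d$, $d\ge2$:
\begin{equation}\label{AD}
\partial_tf+u\cdot\nabla f=\kappa\Delta f,\qquad \nabla\cdot u=0,\qquad \int_{\T^d}f\,dx=0.
\end{equation}
Here $f$ is the deviation of a concentration from its mean, $u(t,x)$ is a prescribed velocity, and $\kappa\in[0,1]$ is the diffusivity. The flow sends $f$ to high frequencies. This is called \emph{mixing}, and it is measured by the decay of $\|f\|_{H^{-1}}$. If $\kappa>0$, the high frequencies are damped quickly. This \emph{enhanced dissipation} \cite{CKRZ} is measured by the dissipation time
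\begin{equation}\label{tdis}
t_{\rm dis}(\kappa):=\inf\Big\{t\ge0:\ \|f(s+t)\|_{L^2}\le\tfrac12\|f(s)\|_{L^2}\text{ for all $s\ge0$ and all data $f(s)$}\Big\}.
\end{equation}
If $u$ is Lipschitz uniformly in time, then $\|\nabla f\|_{L^2}$ grows at most exponentially. Consequently, mixing is at most exponential for $\kappa=0$, and $t_{\rm dis}\gtrsim|\log\kappa|$ for small $\kappa$, see \cite{Poon,MilesDoering}. We are interested in flows that reach these two limits. The survey \cite{CCIM} gives a broader account of the subject.

We first recall the deterministic examples. G. Alberti, G. Crippa and A. Mazzucato \cite{ACM}, and Y. Yao and A. Zlato\v s \cite{YZ}, constructed exponentially mixing flows adapted to a given datum. T. Elgindi and A. Zlato\v s \cite{EZ} found time-periodic flows that mix all regular data exponentially, but these flows are not Lipschitz. Time-periodic Lipschitz examples are due to J. Myers Hill, R. Sturman and M. Wilson \cite{MSW}, and to T. Elgindi, K. Liss and J. Mattingly \cite{ELM}. The paper \cite{ELM} also proves $t_{\rm dis}\lesssim|\log\kappa|$, whereas the general theory \cite{CDE,FI} gives only $|\log\kappa|^2$. The flows in \cite{MSW,ELM} alternate piecewise linear shears. Their corners matter, because a smooth periodic profile has critical points, at which it does not stretch.

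The known smooth examples are random. J. Bedrossian, A. Blumenthal and S. Punshon-Smith \cite{BBP1,BBP2} treated stochastically forced fluid models. A. Blumenthal, M. Coti Zelati and R. Gvalani \cite{BCG} proved exponential mixing for Pierrehumbert's alternating sine flow with independent phases \cite{Pier}. W. Cooperman, G. Iyer and S. Son \cite{CIS} extended this to positive diffusivity. These proofs use fresh randomness of a fixed size in every unit of time. Their constants are random variables attached to the starting time, so they give no bound on \eqref{tdis}. To the best of our knowledge, the following two questions were left open on flat tori of every dimension.
\begin{enumerate}
\item[(Q1)] Does a $\kappa$-independent flow with all derivatives bounded achieve $t_{\rm dis}\lesssim|\log\kappa|$?
\item[(Q2)] Can a smooth flow with finitely many temporal frequencies mix all regular data exponentially?
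\end{enumerate}

There is also a deterministic way to deal with critical points. Building on an idea of T. Elgindi, S. He \cite{He} used shear profiles of the form $\Psi(t)\,\mathcal U(y+\Phi(t))$, in alternating directions, to suppress chemotactic blow-up. The shift $\Phi$ keeps the critical points from staying in one region. It is logarithmic in time and is restarted with a period that depends on $\kappa$. The resulting time scale is $\kappa^{-1/3}$. Further algebraic rates for translating and alternating shears can be found in \cite{BCN,GHT}.

We use flows of a similar form and modulate the shift and the amplitude on infinitely many scales. This answers both questions. Let $\Sc=\R/\Z$. A number $\alpha$ is \emph{Diophantine} if there are $c_\alpha>0$ and $\tau\in\mathbb N$ such that $\operatorname{dist}(q\alpha,\Z)\ge c_\alpha q^{-\tau}$ for all integers $q\geq1$.

\begin{theorem}\label{thm:main}
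Let $d\ge2$ and let $\alpha$ be Diophantine. There exist constants $C_*,\gamma>0$ and functions $\mathcal A^1,\dots,\mathcal A^d\in C^\infty(\Sc^2;\mathbb C^d)$, with disjoint supports and with $i$-th component $\mathcal A^i_i\equiv0$, such that the alternating shear flow
\begin{equation}\label{flow}
u(t,x)=\sum_{i=1}^d\re\big(\mathcal A^i(t,\alpha t)\,e^{\ii x_i}\big)
\end{equation}
has the following properties.

\noindent a) For all $\kappa\in(0,1]$, all $s,t\ge0$ and all data $f(s)\in L^2$, the solution to \eqref{AD} satisfies
\begin{equation}\label{ED}
\|f(s+t)\|_{L^2}\le\kappa^{-1}e^{-\gamma t}\|f(s)\|_{L^2}.
\end{equation}
In particular, $t_{\rm dis}(\kappa)\le\gamma^{-1}\log(2/\kappa)$.

\noindent b) For all $\kappa\in[0,1]$, all $s,t\ge0$ and all data $f(s)\in H^1$,
\begin{equation}\label{MIX}
\|f(s+t)\|_{H^{-1}}\le C_*(1+s)\,e^{-\gamma t}\|f(s)\|_{H^1}.
\end{equation}

\noindent c) The flow map $\phi_t$ of $u$ satisfies $\liminf_{t\to\infty}t^{-1}\log|\nabla\phi_t(x)|\ge\frac1{d-1}$ for almost every $x$.
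\end{theorem}

\begin{rmk}
At each time $u$ is a single shear, so $u\cdot\nabla u=0$. Hence, for every viscosity $\nu$, it solves the Navier-Stokes equations with the force $\partial_tu+\nu u$. This force is smooth and quasi-periodic, and it acts only on the modes $|k|=1$.
\end{rmk}

\begin{rmk}
We do not settle the time-periodic case of (Q2), because the irrationality of $\alpha$ is essential to the proof. The functions $\mathcal A^i$ are selected by a probabilistic argument and are not explicit. We do not know whether the dependence on $s$ in \eqref{MIX} can be removed.
\end{rmk}

\subsection{Sketch of the Proof}
In each unit of time, we apply $d$ shears and then shift the fluid relative to the profiles. Averaging over one shift removes all interference between Fourier modes. If the shifts are independent and uniformly distributed, the energy spectrum of $f$ therefore evolves as a Markov chain on $\Z^d\setminus\{0\}$. For large amplitudes this chain escapes to infinity exponentially fast. Closed equations of this kind go back to R. Kraichnan \cite{Kr}, and they were used to prove mixing in \cite{LTZ}.

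For a quasi-periodic flow, the parameters of the $j$-th step are $\Phi(\theta+j\alpha)$, where $\Phi$ is smooth. They cannot be independent for all $j$. However, $n$ consecutive points $\theta+j\alpha$ are separated by a negative power of $n$. We can thus perturb the $n$ values independently by a stretched exponentially small amount $\ep$ and keep $\Phi$ smooth.

The main observation is that this much noise suffices to \emph{preserve} an exponential rate that is already known on a shorter window. Suppose that windows of length $m$ mix at rate $\beta$. We join many of them, with two extra steps at each junction. A noise of size $\ep$ has density at most $\ep^{-C}$ with respect to a noise of size one. Since we only estimate nonnegative quantities, we may treat the junctions as fully random and pay $\ep^{-C}$ for each. For $\ep=e^{-\sqrt m}$, the rate drops from $\beta$ to $\beta-Cm^{-1/2}$. These losses are summable along the scales $m,m^2,m^4,\dots$.

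To pass to the next scale, we fix a sample of the current noise. This sample must be good for all phases $\theta$ and for infinitely many initial frequencies. The key Lemma \ref{lem:key} replaces the supremum over frequencies by a single average, at a polynomial cost. Varying a sampling function scale by scale is a known device for quasi-periodic Schr\"odinger operators \cite{Chan,Chu}. That a very small independent noise can produce chaos in the standard map was shown in \cite{BXY}.

Finally, in the stochastic representation of \eqref{AD}, diffusion only changes the amplitudes and the shifts of our shears. On windows of length $|\log\kappa|$, this change is much smaller than $\ep$. Hence the inviscid estimate passes to $\kappa>0$ without a second logarithm.

\subsection{Notation}
The torus carries the normalized Lebesgue measure. We write $e_k(x)=e^{\ii k\cdot x}$, $\Z^d_*=\Z^d\setminus\{0\}$, and $\br j=\max\{1,|j|\}$ for $j\in\Z$. All scalars have zero mean, and $\|f\|_{H^r}^2=\sum_{k\ne0}|k|^{2r}|\widehat f(k)|^2$. The $L^2$ inner product is $(\cdot,\cdot)$, and $\nabla F$ is the Jacobian matrix of a map $F$. The vector $k^{(i)}$ is $k$ with its $i$-th entry deleted. Constants $C$ depend only on $d$, unless stated otherwise.

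\section{Road Map}

We now state four propositions and deduce Theorem \ref{thm:main} from them.

\subsection{Inviscid Theory of Shifted Shear Flows}
Let
\[
E=\big\{z=(a^1,\dots,a^d,c):\ a^i\in\mathbb C^d,\ a^i_i=0,\ c\in\R^d\big\},
\]
viewed as a real Euclidean space. For $1\le i\le d+1$, fix $0\le\psi_i\in C_c^\infty\big((\frac i{d+3},\frac{i+1}{d+3})\big)$ with $\int\psi_i=1$. One \emph{step} is the flow
\[
v_z(t,x)=\sum_{i=1}^d\psi_i(t)\re\big(a^ie^{\ii x_i}\big)+\psi_{d+1}(t)\,c,\qquad 0\le t\le1.
\]
Its time-one map $F_z$ applies the shears $x\mapsto x+\re(a^ie^{\ii x_i})$ for $i=1,\dots,d$, and then the shift $x\mapsto x+c$. For $\bz=(z_0,\dots,z_{n-1})\in E^n$, we set
\[
F_\bz=F_{z_{n-1}}\circ\dots\circ F_{z_0},\qquad U_\bz f=f\circ F_\bz^{-1},\qquad P_\bz(l,k)=|(U_\bz e_l,e_k)|^2,\quad l,k\in\Z^d_*.
\]
Since $U_\bz$ is unitary and preserves the mean, the matrix $P_\bz$ is doubly stochastic.

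For a nonnegative matrix $P$ on $\Z^d_*$, we define
\begin{equation}\label{norms}
r_P(l)=\sum_kP(l,k)\Big(\frac{|l|}{|k|}\Big)^{1/2},\qquad \|P\|=\sup_lr_P(l),\qquad [P]_m=\sum_q\pi_m(q)\,r_P(q).
\end{equation}
Here $\pi_m$ is the probability measure on $\{q\in\Z^d_*:|q|\le e^{2m^2}\}$ proportional to $\prod_{i=1}^d\br{q_i}^{-1}$. The norm $\|\cdot\|$ is submultiplicative. The quantity $[P]_m$ is linear in $P$, and $[P]_m\le\|P\|$. If $P$ is stochastic, then $r_P(q)\le|q|^{1/2}$ and $[P]_m\le e^{m^2}$.

Given $\Psi:\Sc\to E$, $\ep>0$ and $\theta\in\Sc$, we consider the averaged matrix
\begin{equation}\label{Pbar}
\oP_n[\Psi,\ep,\theta]=\E\,P_\bz,\qquad z_j=\Psi(\theta+j\alpha)+\ep g_j,\quad 0\le j<n,
\end{equation}
where the $g_j$ are independent standard Gaussian vectors in $E$. The expectation in \eqref{Pbar} is always taken over the $g_j$ only. The first proposition starts the induction on scales, and the second one continues it.

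\begin{pro}\label{pro:base}
There is $\sigma_0=\sigma_0(d)\ge1$ such that $\|\oP_n[0,\sigma_0,\theta]\|\le e^{-2n}$ for all $n\ge1$ and all $\theta$.
\end{pro}

\begin{pro}\label{pro:glue}
There are $m_0,C_1$, depending only on $d$, with the following property. Let $m\ge m_0$, $\ep=e^{-\sqrt m}$, $\beta\in[0,2]$ and $\|\Psi\|_{L^\infty}\le m^{1/4}$. If $\big[\oP_m[\Psi,\ep,\theta]\big]_m\le e^{-\beta m}$ for all $\theta$, then
\[
\big\|\oP_n[\Psi,\ep,\theta]\big\|\le\exp\big\{-(\beta-C_1m^{-1/2})\,n\big\},\qquad\forall\, n\ge m^2,\ \theta\in\Sc.
\]
\end{pro}

\subsection{The Quasi-periodic Construction}
The induction produces one smooth function which, on every finite window, looks like the model \eqref{Pbar}.

\begin{pro}\label{pro:constr}
Let $n_0$ be large enough, depending on $d$ and $\alpha$. There are a random function $\Phi\in C^\infty(\Sc;E)$ with $\int_\Sc\Phi\,d\theta=0$ and an event $\mathcal G$ with $\Pb(\mathcal G)\ge\frac12$, such that the following holds. For each $n\ge n_0$ there are a number $\ep\ge e^{-n^{1/4}}$, a $\sigma$-algebra $\mathcal F$, an $\mathcal F$-measurable function $\Psi:\Sc\to E$, and an event $\mathcal G'\in\mathcal F$ containing $\mathcal G$, with two properties:

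\noindent 1) For every $\theta$, conditionally on $\mathcal F$, the vectors $\Phi(\theta+j\alpha)$, $0\le j<n$, are independent Gaussians with means $\Psi(\theta+j\alpha)$ and covariance $\ep^2I$.

\noindent 2) On $\mathcal G'$, we have $\|\Psi\|_{L^\infty}\le n^{1/4}$ and $\sup_\theta\|\oP_n[\Psi,\ep,\theta]\|\le e^{-n}$.
\end{pro}

\subsection{Viscous Theory and Conclusion}
With this $\Phi$, we define the smooth flows
\[
v^\theta(t,x)=v_{\Phi(\theta+j\alpha)}(t-j,x),\qquad t\in[j,j+1],\quad j\in\Z.
\]
Let $S^\kappa_{n,\theta}$ be the solution operator of \eqref{AD} with velocity $v^\theta$, from time $0$ to time $n$. Let $F_n$ be the time-$n$ map of $v^0$, and let $\mathbf e=(1,0,\dots,0)$.

\begin{pro}\label{pro:visc}
If $n_0$ is large enough, then for all $n\ge n_0$, $\theta\in\Sc$ and $0\le\kappa\le e^{-\sqrt n}$,
\begin{equation}\label{annealed}
\E\Big[\mathbf 1_{\mathcal G}\,\|S^\kappa_{n,\theta}\|_{H^1\to H^{-1}}\Big]\le Ce^{-\frac n{2d}},\qquad
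\E\Big[\mathbf 1_{\mathcal G}\int_{\T^d}|(\nabla F_n)^{-\top}\mathbf e|^{-1/2}dx\Big]\le e^{-n}.
\end{equation}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove a), b) and c) for $v^0$, and bring the flow to the form \eqref{flow} at the end.

\step1{Choice of the sample} Set $\delta=\frac1{10d}$. Let $\Theta_n\subset\Sc$ consist of the points $j\alpha$ with $0\le j\le e^{\delta n}$, together with $\lceil e^{2\delta n}\rceil$ equally spaced points. Let
\[
\mathcal K_n=\{0\}\cup\big\{\exp(-\sqrt n-je^{-\delta n}):\ j\in\Z,\ 0\le j\le n^2e^{\delta n}\big\}.
\]
By \eqref{annealed} and Markov's inequality,
\[
\Pb\Big(\mathcal G\cap\Big\{\max_{\theta\in\Theta_n,\,\kappa\in\mathcal K_n}\|S^\kappa_{n,\theta}\|_{H^1\to H^{-1}}>e^{-\delta n}\Big\}\Big)\le Cn^2e^{3\delta n}e^{\delta n}e^{-5\delta n}.
\]
This is summable in $n$. By the Borel-Cantelli lemma and the second bound in \eqref{annealed}, we can fix a sample $\Phi$ for which the maximum is at most $e^{-\delta n}$ for all large $n$, and for which
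\begin{equation}\label{lyap}
\sum_{n\ge n_0}e^{n/2}\int|(\nabla F_n)^{-\top}\mathbf e|^{-1/2}dx<\infty.
\end{equation}
In the rest of this proof, constants may depend on the sample.

By \eqref{lyap}, for almost every $x$ we have $|\nabla F_n(x)^{-1}|\ge e^n$ for all large $n$. Since $\det\nabla F_n=1$, the operator norms satisfy $|(\nabla F_n)^{-1}|\le|\nabla F_n|^{d-1}$. As $\nabla v^0$ is bounded, this proves c).

\step2{Extension to all parameters} If $e^{-n^2}\le\kappa\le e^{-\sqrt n}$, there is $\kappa'\in\mathcal K_n$ with $|\log(\kappa/\kappa')|\le e^{-\delta n}$. Lemma \ref{lem:stab} then gives $\|S^\kappa_{n,\theta}-S^{\kappa'}_{n,\theta}\|_{L^2\to L^2}\le2e^{-\delta n}$. If $\kappa<e^{-n^2}$, the same lemma gives $\|S^\kappa_{n,\theta}-S^0_{n,\theta}\|_{H^1\to L^2}\le e^{Cn-n^2/2}$. Hence there is $n_*$ such that for $n\ge n_*$,
\begin{equation}\label{net1}
\|S^\kappa_{n,\theta}\|_{H^1\to H^{-1}}\le3e^{-\delta n},\qquad\forall\,\theta\in\Theta_n,\quad 0\le\kappa\le e^{-\sqrt n}.
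\end{equation}
Next, $\|v^\theta-v^{\theta'}\|_{L^\infty}\le C|\theta-\theta'|$. For $\kappa\ge e^{-\delta n}$, moving $\theta$ to the nearest point of $\Theta_n$ thus changes $S^\kappa_{n,\theta}$ by at most $C\sqrt n\,e^{\delta n/2}e^{-2\delta n}$, again by Lemma \ref{lem:stab}. After increasing $n_*$, we obtain
\begin{equation}\label{net2}
\|S^\kappa_{n,\theta}\|_{H^1\to H^{-1}}\le4e^{-\delta n},\qquad\forall\,\theta\in\Sc,\quad e^{-\delta n}\le\kappa\le e^{-\sqrt n}.
\end{equation}

\step3{Enhanced dissipation} Each step begins and ends with an interval of pure diffusion. Therefore $S^\kappa_{1,\theta}$ has norm at most $C\kappa^{-1/2}$ from $L^2$ to $H^1$, and also from $H^{-1}$ to $L^2$. Let $\kappa\le\kappa_0$ with $\kappa_0$ small, and take $n=\lceil3\delta^{-1}|\log\kappa|\rceil$. Then \eqref{net2} applies. Adding one step on each side gives
\[
\|S^\kappa_{n+2,\theta}\|_{L^2\to L^2}\le C\kappa^{-1}\kappa^3\le\kappa,\qquad\forall\,\theta\in\Sc.
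\]
Every interval of length $T=4\delta^{-1}|\log\kappa|$ contains $n+2$ complete steps, and the $L^2$ norm never increases. Hence
\[
\|f(s+t)\|_{L^2}\le\kappa^{\lfloor t/T\rfloor}\|f(s)\|_{L^2}\le\kappa^{-1}e^{-\delta t/4}\|f(s)\|_{L^2}.
\]
For $\kappa\ge\kappa_0$, the Poincar\'e inequality gives the factor $e^{-\kappa_0t}$. So \eqref{ED} holds with the rate $\gamma_0=\min\{\delta/4,\kappa_0\}$. We set $\gamma=\gamma_0/2$.

\step4{Mixing} Let $j=\lceil s\rceil$ and $n=\lfloor s+t\rfloor-j\in[t-2,t]$. If $n<n_*$ or $j>e^{\delta n}$, then \eqref{MIX} follows from the trivial bound $\|f(s+t)\|_{H^{-1}}\le\|f(s)\|_{H^1}$. Otherwise there are two cases. If $\kappa\ge e^{-\sqrt n}$, Step \# 3 gives the factor $e^{\sqrt t-\gamma_0t}\le Ce^{-\gamma t}$. If $\kappa<e^{-\sqrt n}$, we apply \eqref{net1} with $\theta=j\alpha$ on $[j,j+n]$. On the two remaining intervals, the solution operator is bounded on $H^1$ and, by duality, on $H^{-1}$, uniformly in $\kappa$. This proves \eqref{MIX}.

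\step5{Moving the shift into the profile} Write $\Phi=(a^1,\dots,a^d,c)$. Since $c$ has zero mean and $\alpha$ is Diophantine, Fourier series give $b\in C^\infty(\Sc;\R^d)$ with $b(\theta+\alpha)-b(\theta)=c(\theta)$. The curve
\[
y(t)=b(j\alpha)+c(j\alpha)\int_0^{t-j}\psi_{d+1},\qquad t\in[j,j+1],
\]
is smooth. A function $f$ solves \eqref{AD} with velocity $v^0$ if and only if $f(t,x+y(t))$ solves it with velocity $u(t,x)=v^0(t,x+y(t))-y'(t)$. Translations do not affect a), b) or c). Finally, $u$ has the form \eqref{flow} with
\[
\mathcal A^i(t,\vartheta)=\psi_i(t)\,\big(a^ie^{\ii b_i}\big)(\vartheta-\alpha t),\qquad t\in[0,1),\quad\vartheta\in\Sc.
\]
These functions are smooth on $\Sc^2$, because $\psi_i$ vanishes near $0$ and $1$.
\end{proof}

Propositions \ref{pro:base} and \ref{pro:glue} are proved in Section \ref{sec:inv}, Proposition \ref{pro:constr} in Section \ref{sec:constr}, and Proposition \ref{pro:visc} in Section \ref{sec:visc}. The appendices contain four auxiliary lemmas.

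\section{Inviscid Theory}\label{sec:inv}

\subsection{Uniformly Distributed Shifts}
We begin with the effect of a single shift. Split $\bz=(\bz',\bz'')$, and let $c$ be the shift in the last step of $\bz'$. The matrix $P_{\bz'}$ does not depend on $c$, and
\begin{equation}\label{split}
\int_{\T^d}P_\bz\,dc=P_{\bz'}P_{\bz''}.
\end{equation}
Indeed, $(U_{\bz'}e_l,e_q)=e^{-\ii q\cdot c}w_q$ with $w_q$ independent of $c$. Hence $(U_\bz e_l,e_k)=\sum_qe^{-\ii q\cdot c}w_q(U_{\bz''}e_q,e_k)$, and \eqref{split} is Parseval's identity in $c$.

Only the class of $c$ in $\T^d$ matters. By Fourier expansion, a Gaussian vector with covariance $\ep^2I$ and any mean has density on $\T^d$ at most
\begin{equation}\label{wrap}
\Big(\sum_{j\in\Z}e^{-\ep^2j^2/2}\Big)^d\le\big(1+\sqrt{2\pi}/\ep\big)^d.
\end{equation}

Let $\rho_\sigma$ be the law of a step whose real coordinates are independent, with $c$ uniform on $[0,2\pi)^d$ and with the remaining coordinates distributed as $\mathcal N(0,\sigma^2)$. We set $Q_\sigma=\int P_z\,d\rho_\sigma(z)$ and $Q=Q_1$.

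\begin{lem}\label{lem:chain}
For $\sigma\ge1$, $L\ge1$ and $l,q\in\Z^d_*$,
\begin{gather}
\|Q_\sigma\|\le C\sigma^{-1/2},\label{drift}\\
Q^2(l,q)\le\frac{C\log^2(e|l|)}{|l|\,\br{q_1}\cdots\br{q_{d-1}}},\qquad\sum_{|q|>(1+L)^{2d}|l|}Q^2(l,q)\le Ce^{-L}.\label{spread}
\end{gather}
\end{lem}

\begin{proof}
\step1{Identification of the chain} The $i$-th shear multiplies $e_k$ by $\exp\{-\ii\re((k\cdot a^i)e^{\ii x_i})\}$. The real and imaginary parts of $k\cdot a^i$ are independent centered Gaussians with standard deviation $\lambda=\sigma|k^{(i)}|$. Therefore
\[
\E\exp\big\{-\ii\re\big((k\cdot a^i)(e^{\ii y}-e^{\ii y'})\big)\big\}=e^{-\lambda^2(1-\cos(y-y'))}.
\]
It follows that the $j$-th Fourier coefficient of the multiplier has mean square
\begin{equation}\label{hdef}
h_\lambda(j)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\lambda^2(1-\cos y)}e^{-\ii jy}\,dy.
\end{equation}
The $i$-th shear changes only the $i$-th frequency. So exactly one sequence of intermediate frequencies joins two given frequencies in one step. Consequently, $Q_\sigma$ is the transition matrix of the following procedure. For $i=1,\dots,d$ in turn, add to the $i$-th entry of the current vector $k$ a random integer with law $h_{\sigma|k^{(i)}|}$. This procedure never reaches $0$. Below, $k$ denotes its outcome when it starts from $l$, and we use the bounds on $h_\lambda$ from Lemma \ref{lem:h}.

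\step2{Proof of \eqref{drift}} For the first update we take $R=\max\{\sigma|l^{(1)}|,\br{l_1}\}\ge|l|/\sqrt2$ in \eqref{hmom}. This gives $\E\br{k_1}^{-1/2}\le C|l|^{-1/2}$. The last update has $\lambda\ge\sigma|k_1|$. Since $|k|\ge\br{k_d}$, a second use of \eqref{hmom} gives
\[
\E\big[|k|^{-1/2}\mathbf 1_{k_1\ne0}\big]\le C\sigma^{-1/2}\,\E\br{k_1}^{-1/2}\le C(\sigma|l|)^{-1/2}.
\]
If $l^{(1)}=0$, then $k_1=l_1\ne0$. If $l^{(1)}\neq0$, then also $R\ge\sigma$, and \eqref{hpt} gives $\Pb(k_1=0)\le1/R\le C(\sigma|l|)^{-1/2}$. This proves \eqref{drift}.

\step3{Proof of \eqref{spread}} Let $\sigma=1$. In a transition from $k$ to $q$, the first update has $\lambda\ge|k_d|$, and the $i$-th has $\lambda\ge|q_{i-1}|$ for $i\ge2$. By \eqref{hpt},
\[
Q(k,q)\le\big(\br{k_d}\br{q_1}\cdots\br{q_{d-1}}\big)^{-1}.
\]
Applying \eqref{hmom} to the last and the first update from $l$ to $k$, we find
\[
\E\br{k_d}^{-1}\le C\,\E\frac{\log(e\br{k_1})}{\br{k_1}}\le\frac{C\log^2(e|l|)}{|l|}.
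\]
These two bounds give the first estimate. By \eqref{htail}, each of the $2d$ updates multiplies the length of the current vector by at most $1+L$, except with probability $2e^{1-L}$. This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:base}]
Let $\sigma\ge1$. By \eqref{wrap}, replacing each shift by a uniform one costs a factor $C$. Then \eqref{split} and independence give $\oP_n[0,\sigma,\theta]\le C^nQ_\sigma^n$ entry by entry. By \eqref{drift}, the norm is at most $(C\sigma^{-1/2})^n$, and we take $\sigma=\sigma_0$ large.
\end{proof}

\subsection{The Gluing Estimate}
The next lemma says that, after two fully random steps, one average controls all initial frequencies.

\begin{lem}\label{lem:key}
Let $m$ be large enough, depending on $d$. If $\|\Psi\|_{L^\infty}\le m$ and $0<\ep\le1$, then $\oP=\oP_m[\Psi,\ep,\theta]$ satisfies
\[
\|Q^2\oP\|\le m^C\,[\oP]_m+e^{-m^2/4}.
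\]
\end{lem}

We first use the lemma, and prove it afterwards.

\begin{proof}[Proof of Proposition \ref{pro:glue}]
Write $n=\ell+N(m+2)$ with $0\le\ell\le m+1$. Since $n\ge m^2$, we have $\ell+N\le3n/m$. We divide the window into $\ell$ \emph{free} steps followed by $N$ groups. Each group consists of two free steps and then a \emph{block} of $m$ steps.

For $\ep^2\le\frac12$, the density of $\mathcal N(\mu,\ep^2)$ with respect to $\mathcal N(0,1)$ is at most $\ep^{-1}e^{\mu^2}$, because $x^2/2\le\mu^2+(x-\mu)^2$. We combine this with \eqref{wrap}, $\ep=e^{-\sqrt m}$ and $|\Psi|^2\le\sqrt m$. It follows that the law of each free step has density at most $e^{C\sqrt m}$ with respect to $\rho_1$. Likewise, the last shift of each block has density at most $e^{C\sqrt m}$ on $\T^d$.

We replace these laws by $\rho_1$ and by the uniform law, respectively. The entries of $P_\bz$ are nonnegative, so \eqref{split} and independence give the entrywise bound
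\[
\oP_n[\Psi,\ep,\theta]\le e^{C\sqrt m(\ell+N)}\;Q^\ell\,\big(Q^2\oP_m[\Psi,\ep,\theta_1]\big)\cdots\big(Q^2\oP_m[\Psi,\ep,\theta_N]\big).
\]
Here $\theta_1,\dots,\theta_N$ are the initial phases of the blocks. By \eqref{drift}, $\|Q\|\le C$. By Lemma \ref{lem:key} and $\beta\le2$, each bracket has norm at most $m^Ce^{-\beta m}$. Since $Nm=n-\ell-2N$, we conclude that
\[
\|\oP_n[\Psi,\ep,\theta]\|\le e^{-\beta n+C\sqrt m(\ell+N)}\le e^{-\beta n+C_1n/\sqrt m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Set $K=e^{m^2}$ and $M=(1+m^2)^{2d}$, so that $MK\le e^{2m^2}$ for large $m$.

\step1{Frequencies $|l|\le K$} By \eqref{norms},
\[
r_{Q^2\oP}(l)=\sum_qQ^2(l,q)\Big(\frac{|l|}{|q|}\Big)^{1/2}r_{\oP}(q).
\]
The normalizing constant of $\pi_m$ is at most $Cm^{2d}$. For $|q|\le M|l|$, the first bound in \eqref{spread} therefore gives
\[
Q^2(l,q)\Big(\frac{|l|}{|q|}\Big)^{1/2}\le\frac{Cm^4M^{1/2}}{|q|\br{q_1}\cdots\br{q_{d-1}}}\le m^C\pi_m(q).
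\]
For $|q|>M|l|$, we use $r_{\oP}(q)\le|q|^{1/2}$ and the second bound in \eqref{spread} with $L=m^2$. These terms contribute at most $CK^{1/2}e^{-m^2}$. Thus
\begin{equation}\label{low}
r_{Q^2\oP}(l)\le m^C[\oP]_m+Ce^{-m^2/2},\qquad|l|\le K.
\end{equation}

\step2{Frequencies $|l|>K$} By \eqref{split}, $Q^2\oP=\E P_\bz$, where $\bz\in E^{m+2}$ consists of two steps with law $\rho_1$ followed by the $m$ Gaussian steps. Each shear in the step $z_j$, and its inverse, has first and second derivatives bounded by $1+|z_j|$. By the chain rule, Lemma \ref{lem:high} applies to $F_\bz$ with
\[
B=\prod_j(2+2|z_j|)^{2d},\qquad \E B^4\le e^{Cm\log m}.
\]
Let $l'$ be a lattice point nearest to $Kl/(2|l|)$. Then $K/4\le|l'|\le K$, and the unit vectors $l/|l|$ and $l'/|l'|$ differ by at most $C/K$. Lemma \ref{lem:high} gives
\[
r_{P_\bz}(l)\le r_{P_\bz}(l')+CB^4K^{-1/3}.
\]
The point $l'$ does not depend on $\bz$. We take expectations and apply \eqref{low} at $l'$. The total error is $Ce^{-m^2/2}+Ce^{Cm\log m-m^2/3}$, which is at most $e^{-m^2/4}$ for large $m$.
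\end{proof}

\section{Quasi-periodic Construction}\label{sec:constr}

We now prove Proposition \ref{pro:constr}. Throughout this section, the integer $n_0\ge m_0$ is large in terms of $d$ and $\alpha$.

\step1{The random function} For $p\ge0$, define
\[
n_{p+1}=n_p^2,\qquad L_p=n_{p+1}^{\tau+1},\qquad\ep_0=\sigma_0,\qquad\ep_{p+1}=e^{-\sqrt{n_p}}=e^{-n_{p+1}^{1/4}}.
\]
Fix a real $\chi\in C_c^\infty((-1,1))$ with $\sum_{i\in\Z}\chi(\cdot-i)^2=1$. Let $g_{p,i}$, for $p\ge0$ and $0\le i<L_p$, be independent standard Gaussian vectors in $E$. We extend them to $i\in\Z$ by $g_{p,i+L_p}=-g_{p,i}$, and set
\[
\xi_p(\theta)=\sum_{i\in\Z}g_{p,i}\,\chi(2L_p\theta-i),\qquad\Psi_p=\sum_{p'<p}(\ep_{p'}^2-\ep_{p'+1}^2)^{1/2}\,\xi_{p'},\qquad\Phi=\lim_{p\to\infty}\Psi_p.
\]
Let $\mathcal F_p$ be generated by the $g_{p',i}$ with $p'<p$. Since $\xi_p(\theta+\frac12)=-\xi_p(\theta)$, each $\xi_p$ has zero mean on $\Sc$. Each $\xi_p(\theta)$ is a standard Gaussian vector.

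If $\xi_p(\theta+j\alpha)$ and $\xi_p(\theta+j'\alpha)$ involve indices that agree modulo $L_p$, then $\operatorname{dist}(2(j-j')\alpha,\Z)<2/L_p$. For $0<|j-j'|<n_{p+1}$ this is impossible, because $c_\alpha(2n_{p+1})^{-\tau}\ge2/L_p$. Hence, for every $\theta$,
\begin{equation}\label{indep}
\xi_p(\theta+j\alpha),\quad0\le j<n_{p+1},\quad\text{are independent standard Gaussian vectors.}
\end{equation}

Let $\mathcal B_p=\{\max_i|g_{p,i}|\le n_p^{1/8}\}$. Then $\Pb(\mathcal B_p^c)\le CL_pe^{-n_p^{1/4}/4}\le1/n_p$. On $\mathcal B_p$ we have $\|\xi_p\|_{C^r}\le C_rL_p^rn_p^{1/8}$, and $\sum_p\ep_pL_p^rn_p^{1/8}<\infty$ for every $r$. By the Borel-Cantelli lemma, $\Psi_p\to\Phi$ in $C^\infty$ almost surely. The cases $r=0,1$ also give
\begin{equation}\label{tame}
\|\Psi_p\|_{L^\infty}\le n_0^{1/4},\qquad\|\Psi_p'\|_{L^\infty}\le n_0^{2\tau+3}\qquad\text{on }\bigcap_{p'<p}\mathcal B_{p'}.
\end{equation}

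\step2{The induction} Set $\beta_0=2$ and $\beta_{p+1}=\beta_p-(C_1+4)n_p^{-1/2}$. Since $n_0$ is large, $\beta_p\ge1$ for all $p$. We construct decreasing events $\mathcal G_p\in\mathcal F_p$ with $\mathcal G_p\subset\bigcap_{p'<p}\mathcal B_{p'}$ and $\Pb(\mathcal G_p\setminus\mathcal G_{p+1})\le2/n_p$, such that on $\mathcal G_p$,
\begin{equation}\label{hyp}
\|\oP_n[\Psi_p,\ep_p,\theta]\|\le e^{-\beta_pn},\qquad\forall\,n\ge n_p,\ \theta\in\Sc.
\end{equation}
Since $\Psi_0=0$, Proposition \ref{pro:base} allows us to take for $\mathcal G_0$ the whole probability space.

Suppose that $\mathcal G_p$ is given. Write $m=n_p$ and
\[
Y(\theta)=\big[\oP_m[\Psi_{p+1},\ep_{p+1},\theta]\big]_m.
\]
By \eqref{indep}, the values of $\Psi_{p+1}-\Psi_p$ on the window are independent with covariance $(\ep_p^2-\ep_{p+1}^2)I$. Together with the noise in \eqref{Pbar}, they have covariance $\ep_p^2I$. Since $[\cdot]_m$ is linear, on $\mathcal G_p$ we have
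\[
\E\big[Y(\theta)\,\big|\,\mathcal F_p\big]=\big[\oP_m[\Psi_p,\ep_p,\theta]\big]_m\le e^{-\beta_pm}.
\]
Take a grid of $\lceil e^{2\sqrt m}\rceil$ equally spaced points in $\Sc$. Let $\mathcal G_{p+1}$ be the part of $\mathcal G_p\cap\mathcal B_p$ on which $Y\le e^{3\sqrt m-\beta_pm}$ at all grid points. Markov's inequality gives
\[
\Pb(\mathcal G_p\setminus\mathcal G_{p+1})\le m^{-1}+2e^{-\sqrt m}\le2/m.
\]

We now work on $\mathcal G_{p+1}$. Let $\theta\in\Sc$, and let $\theta'$ be a nearest grid point. The numbers $e^{-m^2}Y(\theta)$ and $e^{-m^2}Y(\theta')$ are integrals of the same function $e^{-m^2}[P_\bz]_m\in[0,1]$ against two Gaussian laws with covariance $\ep_{p+1}^2I$. By \eqref{tame}, their means $\mu,\mu'\in E^m$ satisfy
\[
m^2|\mu-\mu'|^2/\ep_{p+1}^2\le m^{4\tau+9}e^{-2\sqrt m}\le1.
\]
Lemma \ref{lem:gauss} with exponent $b=m^2$ yields
\[
Y(\theta)\le e^{m^2+1/2}\big(e^{-m^2+3\sqrt m-\beta_pm}\big)^{1-1/m^2}\le e^{4\sqrt m-\beta_pm},\qquad\forall\,\theta\in\Sc.
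\]
Hence Proposition \ref{pro:glue} applies to $\Psi_{p+1}$ with $\beta=\beta_p-4m^{-1/2}$. It gives \eqref{hyp} at level $p+1$.

\step3{Conclusion} The event $\mathcal G=\bigcap_p\mathcal G_p$ has probability at least $1-\sum_p2/n_p\ge\frac12$. Given $n\ge n_0$, choose $p$ with $n_p\le n<n_{p+1}$, and take $(\ep,\mathcal F,\Psi,\mathcal G')=(\ep_p,\mathcal F_p,\Psi_p,\mathcal G_p)$. Then $\ep\ge e^{-n^{1/4}}$. Property 1) follows from \eqref{indep} at all levels $p'\ge p$, whose variances add up to $\ep_p^2$. Property 2) follows from \eqref{tame} and \eqref{hyp}. This proves Proposition \ref{pro:constr}.\qed

\section{Viscous Theory}\label{sec:visc}

It remains to prove Proposition \ref{pro:visc}. Fix $n\ge n_0$ and $\theta$, and take $\ep,\mathcal F,\Psi,\mathcal G'$ from Proposition \ref{pro:constr}. Write $\bz=(\Phi(\theta+j\alpha))_{0\le j<n}$.

\step1{The inviscid bounds} On $\mathcal G'$ we have
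\begin{equation}\label{rows}
\E\big[r_{P_\bz}(l)\,\big|\,\mathcal F\big]\le e^{-n},\qquad\forall\,l\in\Z^d_*.
\end{equation}
Take $\theta=0$ and $l=N\mathbf e$, and let $N\to\infty$. Lemma \ref{lem:high} and Fatou's lemma give the second bound in \eqref{annealed}.

Now let $\theta$ be arbitrary, and define
\[
X(\bz)=\sum_{l,k}|l|^{-d}|k|^{-d}P_\bz(l,k).
\]
Since $P_\bz$ is doubly stochastic, $X\le\sum_k|k|^{-2d}\le C$. The quantity $X^{1/2}$ is the Hilbert-Schmidt norm of $U_\bz:H^{d/2}\to H^{-d/2}$. Interpolation with $\|U_\bz\|_{L^2\to L^2}=1$ gives, for every $\bz\in E^n$,
\begin{equation}\label{HS}
\|U_\bz\|_{H^1\to H^{-1}}\le X(\bz)^{1/d}.
\end{equation}
By \eqref{rows} and $|k|^{-d}\le|k|^{-1/2}$, on $\mathcal G'$ we have
\begin{equation}\label{Xinv}
\E[X(\bz)\,|\,\mathcal F]\le e^{-n}\sum_l|l|^{-d-1/2}\le Ce^{-n}.
\end{equation}

\step2{Diffusion as a change of parameters} Let $W$ be a Brownian motion in $\R^d$, independent of all the $g_{p,i}$. Let $Z_t$ be the stochastic flow of
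\[
dZ_t=v^\theta(t,Z_t)\,dt+\sqrt{2\kappa}\,dW_t.
\]
The standard stochastic representation of \eqref{AD} reads $S^\kappa_{n,\theta}f=\E_W[f\circ Z_n^{-1}]$, see, e.g., \cite{CI}.

Consider the $j$-th step, with $z_j=(a^1,\dots,a^d,c)$, and put $w(t)=\sqrt{2\kappa}\,(W_{j+t}-W_j)$. Then $\widetilde Z_t=Z_{j+t}-w(t)$ solves the ordinary differential equation $\widetilde Z'=v_{z_j}(t,\widetilde Z+w(t))$. During the $i$-th shear, the $i$-th coordinate of $\widetilde Z$ is constant. So the equation can be integrated, and the stochastic flow over this step is $F_{z_j'}$ with
\[
z_j'=\big(\omega^1a^1,\dots,\omega^da^d,\,c+w(1)\big),\qquad\omega^i=\int_0^1\psi_i(t)\,e^{\ii w_i(t)}\,dt.
\]
Here $|\omega^i|\le1$ and $|1-\omega^i|\le\sup_{[0,1]}|w|$. Thus $S^\kappa_{n,\theta}=\E_WU_{\bz'}$.

\step3{Comparison of the laws} Let $\mathcal W$ be the event that $\sup_{[0,1]}|w|\le\kappa^{1/4}$ in all $n$ steps. It is certain if $\kappa=0$. For $0<\kappa\le e^{-\sqrt n}$, the reflection principle gives
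\[
\Pb(\mathcal W^c)\le Cn\exp\{-\kappa^{-1/2}/C\}\le Ce^{-n}.
\]
We condition on $\mathcal F$ and $W$, and work on $\mathcal G'\cap\mathcal W$. Multiplication by $\omega^i$ is a rotation followed by a dilation. Hence $\bz'$ is Gaussian with independent real coordinates, whose standard deviations lie in $[(1-\kappa^{1/4})\ep,\ep]$. Its mean differs from that of $\bz$ by at most $\sqrt n\,(n^{1/4}+1)\kappa^{1/4}\le2n\kappa^{1/4}$. For $n_0$ large,
\[
(1-\kappa^{1/4})^{-n\dim E}\le2,\qquad4n^2\kappa^{1/2}\ep^{-2}\le4n^2e^{-\sqrt n/2+2n^{1/4}}\le1.
\]
Lemma \ref{lem:gauss} with $b=2$, together with \eqref{Xinv}, gives $\E[X(\bz')\,|\,\mathcal F,W]\le Ce^{-n/2}$ on $\mathcal G'\cap\mathcal W$. Since $X\le C$ and $\mathcal G\subset\mathcal G'$, it follows that $\E[\mathbf 1_{\mathcal G}X(\bz')]\le Ce^{-n/2}$. By \eqref{HS} and Jensen's inequality,
\[
\E\big[\mathbf 1_{\mathcal G}\|S^\kappa_{n,\theta}\|_{H^1\to H^{-1}}\big]\le\big(\E[\mathbf 1_{\mathcal G}X(\bz')]\big)^{1/d}\le Ce^{-\frac n{2d}}.
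\]
This proves Proposition \ref{pro:visc}.\qed

\appendix
\section{General Lemmas}

\begin{lem}\label{lem:gauss}
Let $\nu=\mathcal N(\mu,\ep^2I)$ on $\R^N$. Let $\nu'$ be Gaussian with mean $\mu'$ and independent coordinates with standard deviations $\ep_i'\in(0,\ep]$. For measurable $0\le X\le1$ and $b>1$,
\[
\int X\,d\nu'\le\Big(\prod_i\frac{\ep}{\ep_i'}\Big)\exp\Big\{\frac{b|\mu-\mu'|^2}{2\ep^2}\Big\}\Big(\int X\,d\nu\Big)^{1-1/b}.
\]
\end{lem}
\begin{proof}
Let $\nu''=\mathcal N(\mu',\ep^2I)$. Comparing densities gives $\nu'\le\prod_i(\ep/\ep_i')\,\nu''$. A Gaussian integral gives $\|d\nu''/d\nu\|_{L^b(\nu)}=\exp\{(b-1)|\mu-\mu'|^2/(2\ep^2)\}$. Now apply H\"older's inequality and $X^{b/(b-1)}\le X$.
\end{proof}

\begin{lem}\label{lem:stab}
Let $S,S'$ be the solution operators of \eqref{AD} on $[0,n]$, for smooth divergence-free velocities $v,v'$ and diffusivities $\kappa,\kappa'$. If $\kappa,\kappa'>0$, then
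\[
\|S-S'\|_{L^2\to L^2}\le\sqrt{n/\kappa}\,\|v-v'\|_{L^\infty}+|\kappa-\kappa'|/\sqrt{\kappa\kappa'}.
\]
If $v=v'$ and $\kappa>\kappa'=0$, then $\|S-S'\|_{H^1\to L^2}\le\sqrt{\kappa n}\,e^{n\|\nabla v\|_{L^\infty}}$.
\end{lem}
\begin{proof}
Let $f,f'$ be the two solutions with datum $f_0$. Their difference satisfies
\[
(\partial_t+v\cdot\nabla-\kappa\Delta)(f-f')=\nabla\cdot J,\qquad J=(v'-v)f'+(\kappa-\kappa')\nabla f'.
\]
The energy estimate gives $\|(f-f')(n)\|_{L^2}\le\kappa^{-1/2}\|J\|_{L^2_{t,x}}$. In the first case, use $\|f'(t)\|_{L^2}\le\|f_0\|_{L^2}$ and $\sqrt{\kappa'}\|\nabla f'\|_{L^2_{t,x}}\le\|f_0\|_{L^2}$. In the second case, use $\|\nabla f'(t)\|_{L^2}\le e^{t\|\nabla v\|_{L^\infty}}\|\nabla f_0\|_{L^2}$.
\end{proof}

\section{Technical Lemmas in Inviscid Theory}

\begin{lem}\label{lem:h}
For $\lambda\ge0$, the function $h_\lambda$ in \eqref{hdef} is a probability law on $\Z$, and
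\begin{equation}\label{hpt}
h_\lambda(j)\le1/\max\{\lambda,\br j\}.
\end{equation}
Let $J$ have this law, let $b\in\Z$, and set $Y=b+J$. If $1\le R\le\max\{\lambda,\br b\}$, then
\begin{equation}\label{hmom}
\E\br Y^{-1/2}\le CR^{-1/2},\qquad\E\frac{\log^r(e\br Y)}{\br Y}\le\frac{C\log^{r+1}(eR)}R,\quad r=0,1.
\end{equation}
If $R\ge\max\{1,\lambda\}$ and $L>0$, then
\begin{equation}\label{htail}
\Pb(|J|>LR)\le2e^{1-L}.
\end{equation}
\end{lem}
\begin{proof}
The function $e^{-\lambda^2(1-\cos y)}$ is the characteristic function of the difference of two independent Poisson variables with mean $\lambda^2/2$. So $h_\lambda$ is a probability law. The inequality $1-\cos y\ge2y^2/\pi^2$ on $[-\pi,\pi]$ gives $h_\lambda\le1/\lambda$. The characteristic function has total variation at most $2$ on the circle, so integration by parts gives $h_\lambda(j)\le1/|j|$. This proves \eqref{hpt}.

If $1\le R\le\max\{\lambda,\br b\}$, then \eqref{hpt} gives $\Pb(Y=j)\le2/R$ for $|j|\le R/2$. For a nonincreasing $\varphi\ge0$ on $[1,\infty)$, we get
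\[
\E\varphi(\br Y)\le\frac2R\sum_{|j|\le R/2}\varphi(\br j)+\varphi(\max\{1,R/2\}),
\]
which yields \eqref{hmom}. Finally, if $R\ge\max\{1,\lambda\}$, then $\E e^{\pm J/R}=e^{\lambda^2(\cosh(1/R)-1)}\le e$, and \eqref{htail} follows.
\end{proof}

\begin{lem}\label{lem:high}
Let $F=F_\bz$ and $G=F^{-1}$, and assume that $|\nabla F|,|\nabla G|,|\nabla^2G|\le B$ with $B\ge1$. For a unit vector $\omega\in\R^d$, set $\mathcal R(\omega)=\int|\nabla F(x)^{-\top}\omega|^{-1/2}dx$. Then
\[
\big|r_{P_\bz}(l)-\mathcal R(l/|l|)\big|\le CB^4|l|^{-1/3},\qquad|\mathcal R(\omega)-\mathcal R(\omega')|\le B^{5/2}|\omega-\omega'|.
\]
\end{lem}
\begin{proof}
We have $B^{-1}\le|(\nabla F)^{-\top}\omega|\le B$ for all unit vectors $\omega$, and the second bound follows from the mean value theorem.

For the first bound, let $\mu=\sum_kP_\bz(l,k)\,\delta_{k/|l|}$. Let $\nu$ be the law of $\nabla G(x)^\top l/|l|$ for uniformly distributed $x$. These probability measures on $\R^d$ are supported in $\{|\eta|\ge1/|l|\}$ and $\{|\eta|\ge1/B\}$, respectively. The two quantities to be compared are $\int|\eta|^{-1/2}d\mu$ and $\int|\eta|^{-1/2}d\nu$.

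By Parseval's identity,
\[
\int e^{\ii\eta\cdot\zeta}\,d\mu(\eta)=\int\exp\big\{\ii\,l\cdot\big(G(x+\zeta/|l|)-G(x)\big)\big\}\,dx,\qquad\zeta\in\R^d.
\]
By Taylor's formula, this differs from $\int e^{\ii\eta\cdot\zeta}d\nu$ by at most $B|\zeta|^2/|l|$. We average over $\zeta\sim\mathcal N(0,2tI)$. With $I_\mu(t)=\int e^{-t|\eta|^2}d\mu$ and $I_\nu(t)=\int e^{-t|\eta|^2}d\nu$, the result is
\[
|I_\mu(t)-I_\nu(t)|\le2dBt/|l|.
\]
Let $T=B^2\log(e|l|)$. Then $I_\nu(T)\le1/|l|$, and hence $I_\mu(T)\le CB^3\log(e|l|)/|l|$. For $t\ge T$, the supports give $I_\mu(t)\le I_\mu(T)e^{-(t-T)/|l|^2}$ and $I_\nu(t)\le I_\nu(T)e^{-(t-T)/B^2}$. We insert the identity $\Gamma(\frac14)|\eta|^{-1/2}=\int_0^\infty e^{-t|\eta|^2}t^{-3/4}dt$ and split the integral at $T$:
\[
\Big|\int|\eta|^{-1/2}\,d(\mu-\nu)\Big|\le C\Big(\frac{BT^{5/4}}{|l|}+|l|^{1/2}I_\mu(T)+B^{1/2}I_\nu(T)\Big)\le CB^4|l|^{-1/3}.\qedhere
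\]
\end{proof}

\end{document}
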